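\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calF}{\mathcal{F}}

\title{Four-manifolds with bounded shadow-complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n$, the closed oriented 4-manifolds of shadow-complexity at most $n$ are precisely those obtained by gluing, along copies of $S^2\times S^1$, blocks of total complexity at most $n$ taken from a finite list, and then adding complex projective planes. This extends a theorem of Martelli from complexity zero to all complexities. It follows that only finitely many homotopy 4-spheres have a given complexity, and that the complexity is unbounded on exotic $K3$ surfaces. We also show that finitely many blocks do not suffice for the connected complexity when $n$ is large, which answers a question of Koda, Martelli, and Naoe.
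\end{abstract}

\maketitle

\section{Introduction}

A \emph{shadow} of a closed oriented smooth 4-manifold $M$ is a locally flat simple polyhedron $X\subset M$ such that the complement of a regular neighborhood of $X$ is a 1-handlebody. Turaev proved that shadows always exist \cite{Tu}, and Costantino \cite{Co} defined the \emph{complexity} $c(M)$ as the least number of vertices of a shadow of $M$. Infinitely many manifolds have complexity zero, so the manifolds with $c\leqslant n$ cannot be listed. One can hope instead to build them all from a finite list of parts.

Martelli achieved this for $n=0$. A \emph{block} is a compact oriented 4-manifold bounded by copies of $S^2\times S^1$. Shadows and complexity are defined for blocks too \cite[Section 3]{Ma}. A \emph{graph manifold generated by} a set $\calS$ of blocks is obtained from copies of elements of $\calS$ by gluing boundary components in pairs. Let $M_{i_1\cdots i_k}$ be the exterior in $S^3\times S^1$ of $k$ circles that wind $i_1,\ldots,i_k$ times, let $N_j$ be the product of $S^2$ with a $j$-holed sphere, and set
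$$\calS_0=\{M_1,M_{11},M_2,M_{111},M_{12},M_3,N_1,N_2,N_3\}.$$
We write $\#_h\CP^2$ for a connected sum with $|h|$ projective planes, oriented according to the sign of $h\in\Z$.

\begin{teo}[Martelli \cite{Ma}] \label{zero:teo}
A block, and in particular a closed manifold, has complexity zero if and only if it is $M'\#_h\CP^2$ for some graph manifold $M'$ generated by $\calS_0$.
\end{teo}

Koda, Martelli, and Naoe \cite{KMN} took the next step. They work with the \emph{connected complexity} $c^*\leqslant c$, which counts only the largest number of vertices in one component of the singular set. They show that $c^*(M)\leqslant 1$ if and only if $M=M'\#_h\CP^2$, with $M'$ generated by an explicit set of 20 blocks. Both proofs end with a long case analysis, and to our knowledge no such description was known for any $n\geqslant 2$.

We treat all values of $n$ at once. The \emph{weight} of a decomposition into blocks is the sum of the complexities of its blocks.

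\begin{teo} \label{main:teo}
For every $n\geqslant 0$ there is a finite set of blocks $\calS_n\supset\calS_0$ with the following property. A closed oriented 4-manifold $M$ has $c(M)\leqslant n$ if and only if
$$M=M'\#_h\CP^2$$
for some integer $h$ and some graph manifold $M'$ generated by $\calS_n$ through a decomposition of weight at most $n$.
\end{teo}

The blocks in $\calS_n\setminus\calS_0$ have positive complexity, so all but at most $n$ blocks of $M'$ belong to Martelli's list. Unlike \cite{Ma,KMN}, we do not obtain the new blocks explicitly, because their finiteness comes from a compactness argument.

Some finiteness results were known for complexities that also take the regions of a shadow into account: the special complexity and the weighted complexities are finite-to-one \cite{Co,Ma:link,NaOg}. For $c$ itself, Martelli conjectured that each level contains only finitely many irreducible simply connected manifolds \cite[Conjecture 1.13]{Ma}. Theorem \ref{main:teo} proves this for all manifolds without an essential sphere of square zero. Here \emph{essential} means non-zero in homology.

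\begin{cor} \label{simply:cor}
For every $n$ there is a finite set $\calF_n$ of closed 4-manifolds with the following property. If $M$ is closed and simply connected, has $c(M)\leqslant n$, and contains no essential embedded sphere of self-intersection zero, then $M$ is the connected sum of an element of $\calF_n$ with some copies of $\CP^2$ and $\overline{\CP}^2$.
\end{cor}

The conjecture remains open for manifolds that do contain such a sphere.

\begin{cor} \label{exotic:cor}
For every $n$, only finitely many homotopy 4-spheres have $c\leqslant n$. The same holds for the manifolds with non-trivial Seiberg--Witten invariant in a fixed simply connected homeomorphism type with $b_2^+>1$. In particular, $c$ is unbounded on the manifolds homeomorphic to the $K3$ surface.
\end{cor}

The complexity was shown to be unbounded in \cite{KMN} by means of the fundamental group. We know of no earlier proof that it is unbounded on closed simply connected manifolds.

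Koda, Martelli, and Naoe ask whether finitely many blocks generate all the closed manifolds with $c^*\leqslant n$, for every $n$. The answer is negative, so the bound on the total number of vertices in Theorem \ref{main:teo} cannot be relaxed in this way.

\begin{teo} \label{connected:teo}
There is an $n_0$ with the following property. For every finite set $\calS$ of blocks, some closed oriented $M$ with $c^*(M)\leqslant n_0$ is not of the form $M'\#_h\CP^2$ with $M'$ generated by $\calS$.
\end{teo}

We do not determine the least such $n_0$. It is at least 2 by \cite{KMN}.

\subsection*{Structure of the paper}
Section \ref{cons:section} contains the proofs of the two corollaries and of Theorem \ref{connected:teo}, and an outline of the proof of Theorem \ref{main:teo}. In Section \ref{graphs:section} we encode shadows by decorated graphs whose edges carry paths of slopes. Sections \ref{moves:section} and \ref{paths:section} describe some moves and their effect on these paths. In Section \ref{nodes:section} we bound the number of nodes of a minimal graph. Section \ref{gluings:section} is purely 3-dimensional, and Section \ref{proof:section} completes the proof.

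All manifolds are smooth and oriented, and corners are smoothed tacitly.

\section{Consequences and limits} \label{cons:section}

\subsection{Simply connected manifolds}
We deduce the corollaries from Theorem \ref{main:teo}.

\begin{proof}[Proof of Corollary \ref{simply:cor}]
Write $M=M'\#_h\CP^2$ as in the theorem. Then $M'$ is simply connected and has no essential sphere of square zero. Let $\Sigma\cong S^2\times S^1$ be one of the gluing hypersurfaces. It separates $M'$ into two parts $A$ and $A'$. The map $H_2(M')\to H_1(\Sigma)=\Z$ in the Mayer--Vietoris sequence is the intersection with the sphere of $\Sigma$, so it vanishes. Hence $H_1(\Sigma)\to H_1(A)\oplus H_1(A')$ is an isomorphism, and we may suppose that $H_1(\Sigma)\cong H_1(A')$.

The composition $\pi_1(A')\to H_1(A')\cong\pi_1(\Sigma)\to\pi_1(A)$ yields a retraction of $\pi_1(M')$ onto $\pi_1(A)$. So $A$ is simply connected, and so is $\hat A=A\cup(D^3\times S^1)$. The core of the filling is then a trivial circle, whence $A=\hat A\#(S^2\times D^2)$ and
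$$M'=\hat A\ \#\ \big(A'\cup(S^2\times D^2)\big).$$
Both summands satisfy our hypotheses, and we continue with the other gluing hypersurfaces. In the end $M'$ is a connected sum of manifolds, each obtained from one block by filling its boundary with copies of $D^3\times S^1$ and $S^2\times D^2$. Each block has finitely many such fillings. Those arising from $\calS_0$ have complexity zero, so by \cite[Corollary 1.8]{Ma} and our hypothesis they are sums of projective planes. There are at most $n$ other summands.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exotic:cor}]
A homotopy sphere has no essential sphere. An essential sphere of square zero forces the Seiberg--Witten invariant to vanish when $b_2^+>1$ \cite{FS:spheres}. So Corollary \ref{simply:cor} applies in both cases, and $b_2$ bounds the number of projective planes. Knot surgery gives infinitely many manifolds homeomorphic to $K3$ with non-trivial invariant \cite{FS:knots}.
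\end{proof}

\subsection{Connected complexity}
The manifolds in Theorem \ref{connected:teo} are cyclic chains of copies of one cobordism between lens spaces.

\begin{proof}[Proof of Theorem \ref{connected:teo}]
Let $Q_8\subset S^3$ be the quaternion group. The lens spaces $S^3/\langle i\rangle$ and $S^3/\langle j\rangle$ are identified by a conjugation that sends $i$ to $j$, and we denote both by $L$. Both double cover $S^3/Q_8$, so both represent twice the generator of $\Omega_3(BQ_8)=H_3(Q_8)=\Z/8$. Hence there is a connected cobordism $W$ between them over $BQ_8$. For $k\geqslant 2$, let $E_k$ be the closed manifold obtained by gluing $k$ copies of $W$ cyclically.

We first bound $c^*(E_k)$. Fix a Heegaard splitting $L=V\cup V'$ into solid tori. View $W$ as a cobordism with boundary from $V\sqcup V$ to $V'\sqcup V'$, and decompose it into handles. The collar of $V\sqcup V$ and the handles of index at most 2 form a 2-handlebody. It collapses onto a locally flat simple polyhedron $X$ bounded by the cores of the two copies of $V$ \cite{Tu,CoThu}. The rest of $W$ consists of a collar of $V'\sqcup V'$ and some 0- and 1-handles. Therefore the $k$ copies of $X$ form a shadow of $E_k$, and $c^*(E_k)$ is at most the number $n_0$ of vertices of $X$.

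The manifold $E_k$ maps to the aspherical graph of spaces $K$ over a cycle of length $k$, with vertex groups $Q_8$ and edge groups $\Z/4$. Each edge identifies $j$ in one vertex group with $i$ in the next. There is an exact sequence
$$H_4(K)\stackrel{\partial}{\longrightarrow}\bigoplus_{\rm edges}H_3(\Z/4)\longrightarrow\bigoplus_{\rm vertices}H_3(Q_8).$$
All the coordinates of $\partial[E_k]$ in $H_3(\Z/4)=\Z/4$ are odd. The two maps $\Z/4\to\Z/8$ at a vertex are injective, so the coordinates of any element in the image of $\partial$ all have the same parity.

Suppose that $E_k=M'\#_h\CP^2$ with $M'$ generated by $\calS$. Close up each block of $M'$ with copies of $D^3\times S^1$. Since $K$ is aspherical, the map extends over these, and $[E_k]$ is the sum of the classes of the closed-up blocks. For one of them, say $P$, all the coordinates of $\partial[P]$ are odd.

Make $P\to K$ transverse to the edge spaces. Over each edge we find a connected 3-manifold in $P$ whose class in $H_3(\Z/4)$ is odd. Its fundamental group surjects onto $\Z/4$, because the image of $H_3(\Z/2)$ is even. Abelianizing the vertex groups gives a homomorphism $\pi_1(K)\to(\Z/2)^k$ that sends the generators of the edge groups to a basis. So $\pi_1(P)$ surjects onto $(\Z/2)^k$. As $\calS$ is finite, this is impossible for large $k$.
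\end{proof}

\subsection{Outline of the proof of Theorem \ref{main:teo}}
A shadow with at most $n$ vertices consists of a few neighborhoods of singular graphs, joined by a part without vertices that can be arbitrarily large. As in \cite{CoThu,Ma,KMN}, this subdivision induces a decomposition of $\#_h(S^2\times S^1)$ along tori, and we exploit the fact that all these tori compress.

We encode the plumbing-like portions of the shadow as paths of slopes along the edges of a graph. We call the graph minimal when its block cannot be built from smaller graphs. Local moves show that a minimal graph has a bounded number of nodes. It remains to control the paths and the gluing maps. If these diverge, a Dehn filling argument in the spirit of \cite{Ma:link} finds a disc, an annulus, or a product region. Along it we slide a piece of one path and simplify the graph.

Several of the local moves are versions of moves in \cite[Sections 5--7]{Ma}, whose use of plumbings goes back to Neumann and Weintraub \cite{NeWe}. Attaching 2-handles along curves on parallel tori, and sliding them, is the idea behind the horizontal decompositions of Lisca and Parma \cite{LiPa}.

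\section{Decorated graphs} \label{graphs:section}

\subsection{Blocks}
We say that a closed 3-manifold is \emph{free} if each component is $\#_h(S^2\times S^1)$ for some $h\geqslant 0$. A free manifold bounds a 1-handlebody, and every diffeomorphism of the boundary extends over it \cite{LaPo}. An \emph{assembling} is the gluing of two boundary components of a possibly disconnected block. In a \emph{connected sum} we allow the two balls to lie in the same component.

Besides Theorem \ref{zero:teo}, which is proved for blocks in \cite[Section 11]{Ma}, we use two facts from \cite[Sections 3 and 4]{Ma}.
\begin{enumerate}
\item[(B1)] A simple polyhedron $X$ with gleams has a unique thickening $N(X)$. It is a shadow of a block if and only if $\partial N(X)$ is free. The block is then determined by $X$, and has one boundary component for each circle of $\partial X$.
\item[(B2)] A block obtained from some blocks by assemblings and connected sums has complexity at most the sum of their complexities.
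\end{enumerate}

\subsection{Pieces}
Let $\Delta$ denote the intersection number of two slopes on a torus. Two slopes are \emph{adjacent} if $\Delta=1$. A \emph{frame} is a basis of the first homology, and identifies the slopes with $\Q\cup\{\infty\}$. We will often use the following estimate: for $b,d>0$,
\begin{equation} \label{between:eqn}
\Delta(a/b,c/d)\geqslant b+d\quad\text{if an integer lies strictly between $a/b$ and $c/d$.}
\end{equation}
In particular, the slopes adjacent to a slope in $(j,j+1)$, with $j\in\Z$, lie in $[j,j+1]$.

A \emph{piece} is a compact 4-manifold $Q$ with some disjoint solid tori in $\partial Q$, called \emph{ports}. We denote by $Y(Q)$ the complement in $\partial Q$ of the interiors of the ports. Pieces are glued along their ports. The thickening of a simple polyhedron is a piece, with one port around each boundary circle. Gluing two such ports amounts to gluing the circles and choosing a gleam.

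The following pieces are called \emph{nodes}; compare \cite[Sections 2 and 6]{Ma}.
\begin{itemize}
\item The \emph{cap} is $S^1\times D^3$ with one port around $S^1\times\{pt\}$. Here $Y$ is a solid torus with the same meridian as the port. Gluing a cap to a port is the same as forgetting that port.
\item The \emph{fork} is $S^1\times D^3$ with three parallel such ports. It thickens the polyhedron $Y_{111}$ of \cite{Ma}. Here $Y=P^2\times S^1$, where $P^2$ is the pair-of-pants, and the fiber is adjacent to the meridian of each port.
\item The \emph{cable} is $S^1\times D^3$ with a \emph{simple} port around $S^1\times\{pt\}$ and a \emph{double} port around its $(2,1)$-cable. It thickens $Y_{12}$. Here $Y$ is Seifert fibered over the annulus with one cone point of order 2. The fiber is at distance 2 from the meridian of the simple port, and at distance 1 from that of the double port.
\item The \emph{pants} is $P^2\times D^2$, with three ports. Here $Y=P^2\times S^1$ and the fiber is the meridian of each port.
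\item The thickening of $Y_3$ has one port, and $Y$ has incompressible boundary.
\item A \emph{core} is the thickening of a regular neighborhood of a component of the singular set that contains vertices. There are finitely many cores with $k$ vertices, and each has at most $6k$ ports.
\end{itemize}
We write $f_A$ for the fiber of a fork, cable, or pants $A$. If $V$ is a solid torus, a fork with a cap on one port is the trivial piece $V\times[0,1]$. A cable with a cap on its double port is a cap.

Two tori are joined by a \emph{punctured product} if they cobound a copy of $T^2\times[0,1]$ with some balls removed. In that case we identify their slopes.

\begin{lemma}[Merging] \label{merge:lemma}
Let two ports $V,V^*$ of a piece $Q$ be joined by a punctured product in $Y(Q)$. Put a cap on $V^*$, and glue to $V$ either a fork or the simple port of a cable. Suppose that the fiber $f$ of this node is adjacent to the meridian of $V^*$. Then the result is $Q$ in the first case, and $Q$ with a cap on $V$ in the second.
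\end{lemma}
\begin{proof}
The gluing does not change the 4-manifold. A fork replaces $V$ with two ports, one around the core of $V$ and one around a curve of slope $f$ on $\partial V$. A cable replaces $V$ with the latter only. That curve is isotopic through the punctured product to a longitude of $V^*$, and hence to the core of $V^*$.
\end{proof}

\subsection{Steps and twigs}
Let $V$ be a solid torus with meridian $v$, and let $g$ be a slope with $\Delta(g,v)\in\{1,2\}$. Attach a 2-handle to $V\times[0,1]$ along $g\times\{1/2\}$, with framing $\pm1$ relative to the torus. In the new piece, $Y$ is again a product. Through this product the second port has meridian $v'=\tau_g^{\pm1}(v)$, where $\tau_g$ is the Dehn twist. We call this piece the \emph{step} $(v,v')$.

The step is \emph{short} if $\Delta(g,v)=1$ and \emph{long} otherwise. Accordingly, $\Delta(v,v')$ is 1 or 4. Every pair of slopes at distance 1 or 4 arises in this way, and determines the piece. Indeed, for a long step $g$ is unique. For a short step there are two choices of $g$, and both give $D^4$ with ports around a Hopf link.

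A \emph{path} is a sequence of slopes, its \emph{entries}, in which consecutive entries form a step. It may consist of a single entry. We identify a path with the piece obtained by gluing its steps. A \emph{disc} is a cap followed by a short step, that is, a 2-handle.

A \emph{twig} $R$ is a cap followed by a path from some $u$ to some $v$, together with a slope $f$ adjacent to both $u$ and $v$. It has one port, with meridian $v$, and $Y(R)$ is a solid torus with meridian $u$. To \emph{attach} $R$ along a framed knot, we glue its port to a neighborhood of the knot so that $f$ goes to the framing. Curves on a torus are always framed by the torus. Attaching a disc is then the same as attaching a 2-handle with framing $\pm1$.

A cable with a twig on its double port, such that $f$ is the fiber, is the same as a cap with that twig attached along a slope at distance 2 from the meridian.

\begin{lemma} \label{attach:lemma}
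Attach a twig $R$ to $V\times[0,1]$ along $x\times\{1/2\}$, and let $w$ be the meridian of $V$.
\begin{enumerate}
\item If $\Delta(x,w)=1$, the result is the path of $R$.
\item If $\Delta(x,w)=2$ and $R$ is a disc, the result is a long step.
\item If $x=w$, the result is the connected sum of $V\times[0,1]$ with a closed manifold of complexity zero.
\end{enumerate}
Attaching $R$ to any piece along a 0-framed unknot in a ball is also a connected sum with a closed manifold of complexity zero.
\end{lemma}
\begin{proof}
In (1) we have a fork with $R$ on one port, and Lemma \ref{merge:lemma} applies. Point (2) is the definition. It follows that a short step is a fork with a disc on one port. A long step $(v,v')$ has a slope $h$ adjacent to both $v$ and $v'$: in a suitable frame $v=-1/2$, $v'=1/2$, and $h=0$. So it is a fork carrying a cap followed by a long step, and the latter is a cable with a disc on its double port. Hence every path thickens a simple polyhedron without vertices.

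Let $\hat R$ be obtained from $R$ by adding a 2-handle along its port with framing $f$. Then $\partial\hat R=S^3$, and $\hat R\cup D^4$ has complexity zero. Attaching $R$ along a 0-framed unknot is a boundary connected sum with $\hat R$, which proves the last assertion. In (3), the unknot is a meridian of one port. The core of that port gets summed with the belt circle of the 2-handle of $\hat R$. This circle is unknotted, because its exterior is $Y(R)$.
\end{proof}

\subsection{Graphs}
\begin{defn}
A \emph{decorated graph} $\Gamma$ is a finite connected graph whose vertices are nodes and whose half-edges correspond to their ports. Each edge carries an orientation-reversing \emph{gluing map} between the boundary tori of its two ports, and a path from one meridian to the other. Gluing all the nodes and paths gives a 4-manifold $N(\Gamma)$, and we require $Y(\Gamma)=\partial N(\Gamma)$ to be free.
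\end{defn}

Note that $Y(\Gamma)$ is obtained from the manifolds $Y(A)$ of the nodes by using the gluing maps alone. Each entry of a path corresponds to a solid torus in $N(\Gamma)$. The cores of these solid tori along one edge are homotopic, and we call any of them the \emph{curve} of the edge.

Let $M(\Gamma)$ be the closed manifold obtained by adding a 1-handlebody to $N(\Gamma)$. Let $B(\Gamma)$ be the block obtained from $M(\Gamma)$ by drilling the core of every cap and one copy of the curve of every edge. Let $c(\Gamma)$ be the total number of vertices in the cores of $\Gamma$.

\begin{prop} \label{encode:prop}
We have $c(B(\Gamma))\leqslant c(\Gamma)$. Every closed $M$ is $M(\Gamma)$ for some $\Gamma$ with $c(\Gamma)=c(M)$.
\end{prop}
\begin{proof}
Insert in every edge a fork with a cap on its third port, and then remove all the caps. What remains thickens a simple polyhedron with $c(\Gamma)$ vertices, which is a shadow of $B(\Gamma)$ by (B1).

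Conversely, a shadow of $M$ decomposes along circles into cores, copies of $Y_{111}$, $Y_{12}$, $Y_3$, pairs-of-pants, discs, and M\"obius strips. A M\"obius strip thickens to a cable with a cap on its simple port.
\end{proof}

\subsection{Minimal graphs}
The \emph{size} of $\Gamma$ is the quadruple $(b_1,\nu,\ell,r)$, ordered lexicographically. Here $b_1$ is the first Betti number of the graph, $\ell$ is the number of steps, and $r$ is the number of long steps. The number $\nu$ counts the nodes with weights: a cap counts 0, a fork counts 1, and every other node counts 2.

\begin{defn}
A graph $\Gamma$ is \emph{reducible} if $B(\Gamma)$ is obtained by assemblings and connected sums from blocks of complexity zero and from blocks $B(\Gamma_1),\ldots,B(\Gamma_k)$, each used once, where every $\Gamma_j$ has smaller size than $\Gamma$ and $\sum c(\Gamma_j)\leqslant c(\Gamma)$. It is \emph{minimal} if $c(\Gamma)>0$ and it is not reducible.
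\end{defn}

Two graphs are \emph{equivalent} if they differ only in their gluing maps and paths, have the same size, and give diffeomorphic blocks. A graph equivalent to a minimal one is minimal. The heart of the paper is the following.

\begin{teo} \label{finite:teo}
For every $n$, the minimal graphs with $c(\Gamma)\leqslant n$ give only finitely many blocks $B(\Gamma)$.
\end{teo}

\begin{rem} \label{curves:rem}
We will describe moves in terms of $N(\Gamma)$ or $M(\Gamma)$, without mentioning the drilled curves. This is harmless for the following reason. In each move, the curve of every old edge is either null-homotopic, or homotopic to the curve of a new edge or to its square. Homotopic links in a 4-manifold are isotopic. Assembling with $M_{111}$, $M_{12}$, or $M_1$ respectively duplicates a drilled curve, replaces it with its square, or fills it. Drilling a trivial curve is a connected sum with $N_1$. So the old block is recovered from the new ones by using blocks of complexity zero.
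\end{rem}

\section{Moves} \label{moves:section}

\subsection{Splitting}
Let $T$ be a torus in a free manifold $Y$, and let $D$ be a compressing disc with slope $u$. Cut $Y$ along $T$, and fill both sides with solid tori $W_\pm$ of meridian $u$, with $W_+$ on the side of $D$. We call this operation \emph{cutting and filling}.

The result $Y'$ is free. Indeed, it is obtained by cutting $Y$ along the compressed sphere, capping off with balls, and adding one summand $S^2\times S^1$. This summand consists of $W_+$ and a neighborhood of $D$.

The next move is \cite[Proposition 7.6]{Ma} in our language.

\begin{lemma}[Splitting] \label{split:lemma}
Let $w$ be an entry of a path in $\Gamma$. Suppose that the corresponding torus in $Y(\Gamma)$ compresses along a slope $u$ with $\Delta(u,w)\leqslant1$. Cut $\Gamma$ at $w$. On both new ports put a cap if $u=w$, and otherwise a 2-handle with framing $u$. We get one or two decorated graphs. The manifold $M(\Gamma)$ is recovered from their manifolds by drilling the new caps and assembling in the first case, and by a connected sum in the second.
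\end{lemma}
\begin{proof}
The new boundary is $Y'$, which is free. It bounds a 1-handlebody $H'=H''\natural(W_+\times[0,1])$ with $W_+=W_+\times\{0\}$. Gluing $W_+$ to $W_-$ turns $H'$ into a 1-handlebody bounded by $Y(\Gamma)$, which we may use to build $M(\Gamma)$. Hence $M(\Gamma)$ is cut open along $V\cup W_\pm$, where $V$ is the solid torus of the entry $w$. This hypersurface is $S^2\times S^1$ if $u=w$, and $S^3$ otherwise. Filling its two copies with $D^3\times S^1$ or $D^4$ gives the manifolds of the new graphs.
\end{proof}

If the edge is not incident to a cap, splitting decreases $b_1$ or $\nu$ in every resulting graph. So this cannot happen in a minimal graph.

\subsection{Sliding}
Represent the entries of a step $(v,v')$ by primitive vectors. The \emph{wall} of the step is the pair of slopes in the directions $v+v'$ and $v-v'$. It separates $v$ from $v'$ in the circle $\R\cup\{\infty\}$. We denote by $I(v,v')$ the open arc that is bounded by the wall and contains $v'$. In a frame with $v=\infty$ there are two cases, with $j\in\Z$:
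\begin{equation} \label{walls:eqn}
\begin{array}{lll}
\text{short:} & v'=j, & \text{wall }\{j-1,\ j+1\};\\
\text{long:} & v'=j\pm\frac14, & \text{wall }\{j,\ j\pm\frac12\}.
\end{array}
\end{equation}
The wall of a short step consists of the two choices of $g$, which are at distance 2. The wall of a long step consists of the adjacent slopes $g$ and $h$, where $h$ is adjacent to both $v$ and $v'$.

By Lemma \ref{attach:lemma}, \emph{every step is obtained by attaching a one-step twig along either slope $x$ of its wall}. We have $\Delta(x,v)=1$, except when the step is long and $x=g$. In that case $\Delta(x,v)=2$ and the twig is a disc.

A twig can be moved by an isotopy of its framed attaching knot. Lemma \ref{attach:lemma} then gives the following.

\begin{lemma}[Sliding] \label{slide:lemma}
Let $x$ belong to the wall of a step $(v,v')$ of $\Gamma$, and set $t=\Delta(x,v)$. Suppose that an annulus in $Y(\Gamma)$, lying outside the step, joins $x$ to a slope $x'$ on the torus of an entry $w$. Set $t'=\Delta(x',w)$.
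\begin{enumerate}
\item If $t'<t$, then $\Gamma$ is reducible.
\item If $t'=t$, then moving the step to the entry $w$ gives an equivalent graph.
\end{enumerate}
If $x$ bounds a disc outside the step, then $\Gamma$ is reducible. \qed
\end{lemma}

In (1), the step disappears if $t'=0$, and turns from long to short if $t'=1$.

\section{Paths} \label{paths:section}
The moves force the paths of a minimal graph to advance monotonically.

\begin{prop} \label{tight:prop}
If $a,v,b$ are consecutive entries of a path in a minimal graph, then $I(v,a)$ and $I(v,b)$ are disjoint.
\end{prop}
\begin{proof}
Suppose that $a=b$, and let $f$ be adjacent to both $a$ and $v$. By Lemma \ref{attach:lemma}, the two steps are a fork carrying the twig with path $a,v,a$. The meridian of the port of this twig compresses, so we can split there. This removes a graph without cores and leaves a fork with a cap, which we delete. Two steps have disappeared, a contradiction.

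Otherwise, take a frame with $v=\infty$. By (\ref{walls:eqn}), if the arcs meet then up to symmetry $a=0$ and $b\in\{1,\frac14,\frac34\}$. The wall of $(v,b)$ contains $x=0$, $0$, or $\frac12$ respectively. In each case $\Delta(x,a)<\Delta(x,v)$. We slide this step to the entry $a$, and $\Gamma$ is reducible.
\end{proof}

We call a path with this property \emph{tight}. In a tight path $v_0,\ldots,v_k$ the arcs
$$I(v_0,v_1)\supset I(v_1,v_2)\supset\cdots$$
are strictly nested, and each wall separates all the earlier entries from all the later ones. In particular, a tight path with equal ends has no steps.

\emph{Only finitely many tight paths join two given slopes.} To see this, take a frame in which the slopes are $\infty$ and $p/q$. A wall separating them has the form $a/b<p/q<c/d$ with $bc-ad\leqslant2$. This forces $b+d\leqslant 2q$, so there are finitely many such walls.

\begin{lemma} \label{cross:lemma}
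If a wall separates the ends of a path, then some entry of the path is equal or adjacent to a slope of the wall.
\end{lemma}
\begin{proof}
Insert the slope $h$ in every long step. We get a sequence of adjacent slopes, and no two consecutive terms are both inserted. Two pairs of adjacent slopes never link in the circle. So no such pair links the wall of a long step, and the only one that links the wall of a short step $(v,v')$ is $\{v,v'\}$. Hence the sequence contains a slope of the wall, or contains $v$ and $v'$ consecutively. Both cases give the claim.
\end{proof}

\begin{lemma} \label{simple:lemma}
Consider the path at the simple port of a cable $C$ in a minimal graph. Take a frame in which $f_C=\infty$ and the meridian of the port is $1/2$. Then all the entries lie in $(0,1)$.
\end{lemma}
\begin{proof}
Consider the step $(1/2,b)$ next to the port. If it is long with $g=\infty$, it slides along a fibered annulus to the double port and becomes short. This contradicts minimality.

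Suppose that it is short with $b\in\{0,1\}$. Its 2-handle cancels the 1-handle of the cable, so the cable and the step together form $D^4$. The two ports surround regular fibers of a Seifert fibration of $S^3$ with one exceptional fiber, of order 2. The same piece is obtained from a fork by adding a 2-handle to one port, with framing at distance 2 from the fiber. This replacement decreases $\nu$, which is again a contradiction.

Now change the frame so that $1/2$ goes to $\infty$ and the pair $\{0,1\}$ is preserved. The arc $(0,1)$ becomes the complement of $[0,1]$, and we have excluded $b\in\{0,1,\frac14,\frac34\}$. By (\ref{walls:eqn}), the arc of every other step misses $[0,1]$. We conclude by tightness.
\end{proof}

\section{Bounding the number of nodes} \label{nodes:section}
In this section $\Gamma$ is a minimal graph with $c(\Gamma)\leqslant n$. Our aim is the following.

\begin{prop} \label{nodes:prop}
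The number of nodes of $\Gamma$ is bounded in terms of $n$.
\end{prop}

\subsection{Orienting the edges}
Each edge gives a torus in $Y(\Gamma)$. We cut and fill along these tori one at a time. At every stage we have a free manifold, decomposed by the remaining tori into partial fillings of the manifolds $Y(A)$. Its fundamental groups do not contain $\Z^2$. So as long as some torus remains, one of these partial fillings has compressible boundary. We choose such a torus as the next one, orient its edge $e$ away from that node, and let $u_e$ be the compressing slope. We begin with the edges incident to caps, oriented away from the caps.

The edges are now ordered and oriented. Let $Y_{<e}$ be the manifold obtained by gluing the $Y(A)$ along the edges that precede $e$. By induction, the slopes of those edges are null-homotopic in $Y_{<e}$, and hence so is $u_e$ on the side of the tail of $e$. By Dehn's lemma, \emph{$u_e$ bounds an embedded disc $D_e$ in $Y_{<e}$}. Lemma \ref{split:lemma} gives
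\begin{equation} \label{far:eqn}
\Delta(u_e,w)\geqslant2\quad\text{for every entry $w$ on $e$, unless $e$ leaves a cap.}
\end{equation}

A node that is neither a core nor a cap is \emph{ordinary} if it has an outgoing edge, and is a \emph{sink} otherwise. An incoming edge $e$ of an ordinary node $A$ is an \emph{input}. It is \emph{integral} if $\Delta(u_e,f_A)=1$. Its \emph{order} is the distance between $u_e$ and the meridian of the port of $A$.

\begin{lemma} \label{ordinary:lemma}
An ordinary node is a fork or a cable. It has exactly one outgoing edge, its \emph{output}, which comes after all its inputs. At least one input is integral.
\end{lemma}
\begin{proof}
Let $e$ be the first outgoing edge of $A$. The filling of $Y(A)$ along the earlier edges has compressible boundary, so $A$ is a fork, a cable, or a pants.

Suppose that one of these filling slopes is $f_A$. For a cable this creates a summand $\mathbb{RP}^3$ in a free manifold, which is impossible. For a fork or a pants it forces $u_e=f_A$, contradicting (\ref{far:eqn}).

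So the filling is Seifert fibered, and is therefore a solid torus. Hence all the other edges of $A$ are earlier inputs, and one of them is integral. If $A$ is a pants, an integral input has order 1 and we can split at its port. A pants with a disc on one port is the trivial piece, so we can then delete $A$. This contradicts minimality.
\end{proof}

An ordinary cable is of \emph{type I} if its input is at the double port, and of \emph{type II} otherwise. In both cases its output $e$ satisfies $\Delta(u_e,f_A)=2$.

\begin{lemma} \label{typeI:lemma}
Let $C$ be of type I, with output $e$. There is a frame in which $f_C=\infty$, the path on $e$ starts at $1/2$ and stays in $(0,1)$, and $u_e=k+1/2$ with $k\geqslant2$. Moreover, $e$ is not an integral input.
\end{lemma}
\begin{proof}
Let $k$ be the order of the input of $C$. Filling $Y(C)$ along the meridian of the double port gives a solid torus with meridian $1/2$. The slope of the input is obtained by twisting $k$ times along a fibered annulus, so $u_e=1/2\pm k$. We fix the sign by the reflection $x\mapsto1-x$.

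If $k\leqslant1$ we split at the double port. The cable with a cap or a disc on that port becomes a cap, possibly followed by a long step, and $\nu$ decreases. So $k\geqslant2$. The path stays in $(0,1)$ by Lemma \ref{simple:lemma}.

If $e$ were an integral input of $B$, we would have $f_B\in[k,k+1]$. The last entry on $e$ lies in $(0,1)$, so it would be at distance at least 3 from $f_B$ by (\ref{between:eqn}). But this distance is 1 or 2.
\end{proof}

\subsection{Hanging edges}
Recursively, an edge is \emph{hanging} if its tail is a cap, or is an ordinary node all of whose inputs are hanging.

\begin{lemma} \label{hanging:lemma}
A hanging edge leaves either a cap, or a cable of type I whose input leaves a cap. A hanging input of a fork is never integral.
\end{lemma}
\begin{proof}
An edge that leaves a cap cannot be an integral input of a fork or of a cable of type II, because Lemma \ref{merge:lemma} would remove that node. The output of a cable of type I is never integral. Since every ordinary node has an integral input, both claims follow by induction on the ordering of the edges.
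\end{proof}

\subsection{Chains}
A \emph{through node} is an ordinary node with exactly one input that is not hanging. This input is integral by Lemma \ref{hanging:lemma}. A \emph{chain} is a sequence of through nodes in which the output of each is an input of the next.

Let $A$ be a through fork with integral input $e'$. The component of $Y_{<e'}$ that contains $Y(A)$ involves only $A$ and nodes hanging from it. So the disc $D_{e'}$ avoids $A$ and these nodes. For the same reason it avoids the later nodes of a chain through $A$, and the nodes hanging from them.

The union of $Y(A)$ and a neighborhood of $D_{e'}$ is a punctured product joining the hanging input of $A$ to its output. We use it to identify their slopes. Then the two edges have the same slope $u$, and the distance between the meridians of the two ports is the order of $e'$.

We say that $A$ is \emph{cabled} if its hanging input leaves a cable.

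\begin{lemma} \label{fork:lemma}
Let $A,B$ be a chain joined by the edge $e$, and let $A$ be a fork.
\begin{enumerate}
\item If $A$ is not cabled, then $B$ is a cable of type I.
\item Suppose that the hanging input of $A$ leaves a cable $C$, and use the frame of Lemma \ref{typeI:lemma}. Then $f_A=1$, $f_B=2$, $u_e=5/2$, and the path on $e$ lies in $(1,2)$. The integral input of $A$ has order at least 4. If the order is 4, then the output of $C$ has no steps, and the meridians of the hanging port and of the output port of $A$ are $1/2$ and $3/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), a punctured product joins the hanging cap to $B$. If $B$ is a fork or is of type II, Lemma \ref{merge:lemma} removes it.

We prove (2). The cable $C$ with its input is a cap with a twig attached along $f_C=\infty$. If some entry on $e$ is in $\Z\cup\{\infty\}$, we slide the twig to that entry. By Lemma \ref{attach:lemma} it becomes a path or splits off, and $C$ has disappeared. So no entry on $e$ is in $\Z\cup\{\infty\}$. No long step on $e$ has $g=\infty$ either, since it would slide to the double port of $C$ and become short.

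The only step between non-integers that passes over an integer $j$ is $(j-\frac12,j+\frac12)$, and it has $g=\infty$. Therefore the path on $e$ lies in one interval $(j,j+1)$.

We have $u_e=k+1/2$ with $k\geqslant2$, so $f_B\in[k,k+1]$. The last entry on $e$ is at distance at most 2 from $f_B$. By (\ref{between:eqn}), no integer lies strictly between them, so $j\geqslant1$. The fiber $f_A$ is adjacent to the meridian of the hanging port, which lies in $(0,1)$, and to the first entry on $e$. Hence $j=1$ and $f_A=1$. It follows that $f_B=2$ and $k=2$.

The two meridians are $1-1/p$ and $1+1/q$ with $p,q\geqslant2$, so the order is $p+q\geqslant4$. In case of equality the path on the output of $C$ has equal ends, and hence no steps.
\end{proof}

Let $A,B$ be a chain joined by $e$, with $B$ a fork. If $f_B$ belongs to the wall of the last step on $e$, we can slide this step along a fibered annulus to the output of $B$. The gluing maps change by a twist of $Y(B)$ along that annulus. So the decomposition of $Y(\Gamma)$, and all the choices made above, are unaffected. By repeating this move we may suppose that $e$ is \emph{normalized}: it has no steps, or $f_B$ is not in the wall of its last step.

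\begin{lemma} \label{normal:lemma}
Let $e$ be normalized, with first entry $v$ and last entry $w$. Take a frame with $f_B=\infty$, so that $u_e$ and $w$ are integers.
\begin{enumerate}
\item If $e$ has steps, then $v\in(j,j+1)$ and $j-1\leqslant w\leqslant j+2$ for some integer $j$.
\item If $f_A$ is an integer, then $|w-f_A|\leqslant1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(b,w)$ be the last step. By (\ref{far:eqn}) we have $b\neq\infty$, and $\infty$ is not in the wall. By (\ref{between:eqn}), the only walls whose bounded arc contains an integer are those of the steps joining an integer to $\infty$. So $I(w,b)$ is contained in some $(j,j+1)$, and it contains $v$ by tightness.

If the step is short, then $w\in\{j,j+1\}$. If it is long, then $h\in[j,j+1]$ is adjacent to $w$, and there are two more possibilities. One is $w=n_+=j+2$, with $h=j+1$ and $g=j$. The other is $w=j-1$, with $h=j$ and $g=j+1$. This proves (1).

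The node $A$ is not of type I, so $v$ is adjacent to $f_A$. Thus (2) is clear if there are no steps. Otherwise $f_A\in\{j,j+1\}$, and (2) can fail only if the last step is long with $g=f_A$. That step would slide to the entry $v$ and become short.
\end{proof}

\begin{lemma} \label{nofork:lemma}
There is no chain $A,B,B'$ in which $B$ is a cabled fork.
\end{lemma}
\begin{proof}
Let $e$ join $A$ to $B$. We normalize it, and call $v,w$ its first and last entry. By Lemma \ref{fork:lemma}, the order $\Delta(u_e,w)$ is at least 4. By Lemmas \ref{typeI:lemma} and \ref{fork:lemma}, the node $A$ is either of type II or a cabled fork.

Suppose that $A$ is of type II. Take a frame with $f_B=\infty$, $u_e=0$, and $f_A=2/b$ with $b>0$ odd. If $b=1$, Lemma \ref{normal:lemma} gives $|w-2|\leqslant1$. If $b\geqslant3$, then $v\in[0,1]$ and the same lemma gives $|w|\leqslant2$. So the order $|w|$ is at most 3, a contradiction.

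Suppose that $A$ is a cabled fork with cable $C$, and use the frame of Lemma \ref{fork:lemma} for $A$. The fibers $f_A=1$ and $f_B=2$ are adjacent. By Lemma \ref{normal:lemma}, the entry $w\in(1,2)$ is adjacent to both, so $w=3/2$. As $u_e=5/2$, the order of $e$ is 4.

We can therefore apply the equality case of Lemma \ref{fork:lemma} to $B$. Its hanging port carries a cap with a twig $R$, attached along a slope $x$. This slope is at distance 2 from the meridians of both the hanging port and the output port of $B$. Slide $R$ through the punctured product of $B$ to the output port. Now $B$ is a fork with a cap, and we delete it.

The meridian of the output port becomes $w=3/2$. The slope that corresponded to the meridian of the hanging port is the one that now compresses, so it becomes $u_e=5/2$. The only slope at distance 2 from both $3/2$ and $5/2$ is $\infty$. Hence $x=f_C$, and $R$ slides further, through $A$, to the double port of $C$. There it becomes a path. We have removed two nodes, a contradiction.
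\end{proof}

\begin{lemma} \label{typeII:lemma}
There is no chain of four cables of type II.
\end{lemma}
\begin{proof}
Let $A,B$ be consecutive cables of type II, joined by an edge $e$ with first entry $v$ and last entry $w$. Let $d_A,d_B$ be the orders of their inputs. Then $d_B=\Delta(u_e,w)$. Also $d_A=\Delta(u_e,v)$, since both numbers are the order of the lens space obtained by filling $Y(A)$ along the slope of its input and along $v$.

Take a frame with $f_B=\infty$, $u_e=0$, and $f_A=2/b$ with $b>0$ odd. By Lemma \ref{simple:lemma}, the half-integer $w$ and the entry $v$ lie in the same interval $(j,j+1)$. If $b\geqslant3$ then $w=1/2$, contradicting (\ref{far:eqn}). So $f_A=2$, and
$$v=2\pm1/p,\qquad w=2\pm1/2,\qquad d_A=2p\pm1,\qquad d_B=4\pm1$$
for some $p\geqslant2$ and one choice of sign. Hence $d_B\in\{3,5\}$ and $d_B\leqslant d_A$. If equality holds, then $v=w$ and $e$ has no steps.

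In a chain of four cables we thus find consecutive $A,B$ joined by an edge without steps. Remove both from $N(\Gamma)$, and let $V$ be the port to which the input $e'$ of $A$ was glued. The disc $D_{e'}$ avoids $A$ and $B$. Together with $V$, it gives a punctured lens space $V\cup W$ in the boundary, where the solid torus $W$ has meridian $u_{e'}$.

Gluing $A$ does not change the 4-manifold, and replaces the core of $V$ with a curve of slope $f_A$ on $\partial V$. Since $e'$ is integral, this curve is isotopic to the core of $W$. So $A$ exchanges the roles of $V$ and $W$, and $B$ exchanges them back. We can therefore delete both cables, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nodes:prop}]
Consider a chain $A_1,\ldots,A_m$. By Lemma \ref{typeI:lemma}, only $A_m$ can be of type I. By Lemma \ref{fork:lemma}, every fork among $A_1,\ldots,A_{m-2}$ is cabled. By Lemma \ref{nofork:lemma}, the nodes $A_2,\ldots,A_{m-2}$ are therefore all of type II. Lemma \ref{typeII:lemma} gives $m\leqslant6$.

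At most $6n$ edges leave the cores. Every other edge is the only outgoing edge of a cap or of an ordinary node. Since $\Gamma$ is connected and has a core, there are at least as many edges as nodes that are not cores. So there are at most $6n$ sinks.

Call \emph{junction} an ordinary fork with two inputs that are not hanging. An edge that is not hanging leaves a core, a junction, or a through node. Counting these edges by their heads shows that there are at most $6n$ junctions. Every maximal chain is fed by a core or a junction, so there are at most $12n$ maximal chains.

All the remaining nodes hang from the ones just counted. By Lemma \ref{hanging:lemma}, there are at most two of them for each port.
\end{proof}

\section{Sequences of gluings} \label{gluings:section}
We prove here a variant for gluing maps of the Dehn filling theorem of \cite{Ma:link}, by a similar induction on geometric pieces.

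Let $\varphi^i\colon T\to T'$ be pairwise non-isotopic diffeomorphisms of tori. After passing to a subsequence, the most contracted direction in $H_1(T;\R)$ converges to some $\lambda_T\in\R\cup\{\infty\}$. Likewise, the image of the most expanded direction converges to some $\lambda_{T'}$. We call these the \emph{limits} of $T$ and $T'$. The singular value decomposition gives the following properties, which also hold with $T$ and $T'$ exchanged.
\begin{enumerate}
\item[(L1)] If some slopes $x^i$ converge to a point other than $\lambda_T$, then the slopes $\varphi^i(x^i)$ converge to $\lambda_{T'}$ and take infinitely many values.
\item[(L2)] For every fixed slope $x$, the slopes $\varphi^i(x)$ converge to $\lambda_{T'}$.
\end{enumerate}
For (L2), note that $\varphi^i(x)$ is a non-zero integer vector whose component orthogonal to the expanded direction tends to zero.

Let $Z$ be a compact, possibly disconnected 3-manifold whose boundary is a non-empty union of tori. Suppose that each boundary torus $T$ is of one of two kinds. It may be \emph{paired} with another one by a sequence of gluing maps as above. Or it may be \emph{filled} along a sequence of pairwise distinct slopes that converges to a limit $\lambda_T$. We obtain a sequence of closed manifolds $Z^i$.

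\begin{prop} \label{gluing:prop}
If all the manifolds $Z^i$ are free, then one of the following holds.
\begin{enumerate}
\item[(a)] Some $\lambda_T$ is a slope that bounds a disc in $Z$.
\item[(b)] For two distinct tori $T,T'$ that are not paired with each other, $\lambda_T$ and $\lambda_{T'}$ are slopes that cobound an annulus in $Z$.
\item[(c)] Two distinct tori that are not paired with each other are joined by a punctured product in $Z$, which identifies their limits, and these are irrational.
\end{enumerate}
\end{prop}
\begin{proof}
Summands of free manifolds are free. So we may replace $Z$ with the disjoint union of its irreducible summands that have boundary. Decompose these along tori into Seifert and hyperbolic pieces \cite{Th}. We suppose that (a), (b), (c) all fail, and reach a contradiction by induction on the number of pieces. We pass to subsequences freely.

For a piece $J$, let $J^i$ be the result of filling those of its boundary tori that are of the second kind. The manifold $Z^i$ contains no incompressible torus. So for some $J$, the manifolds $J^i$ are closed or have compressible boundary. By Thurston's Dehn filling theorem, $J$ is Seifert. For large $i$ no filling slope is a fiber, so the fibration extends. Hence $J^i$ is $S^3$, $S^2\times S^1$, or a solid torus. Its base is a sphere with at most two cone points, or a disc with at most one.

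Suppose first that $J$ is a solid torus or $T^2\times[0,1]$, and thus a component of $Z$. If it is a solid torus, its limit differs from the meridian. If it is a product, its two limits differ. So if $J^i$ is closed, it is a lens space whose order tends to infinity, which is impossible. Therefore $J^i$ is a solid torus bounded by a paired torus $T_0$, and its meridians converge to a point other than $\lambda_{T_0}$.

In the remaining case, the base of $J$ is planar and has at least three boundary components and cone points in total. A filled torus whose limit is not the fiber $f$ yields a cone point of order tending to infinity. So some filled torus $T_1$ has limit $f$, and no other boundary torus of $Z$ in $J$ has this limit, since (b) fails. In coordinates where $f=\infty$, the filling slope on $T_1$ tends to infinity while the others stay bounded.

If $J^i$ is closed, its Euler number diverges and so does the order of $H_1(J^i)$, which is impossible. So $J^i$ is a solid torus with boundary $T_0$. Its meridians are pairwise distinct and converge to $f$. If $T_0$ is a paired torus, then $f\neq\lambda_{T_0}$.

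In all cases we now delete $J$. If $T_0$ is paired, we regard its partner as filled along the images of the meridians of $J^i$. By (L1), the limit of the partner is unchanged. If $T_0$ is a torus of the geometric decomposition, we regard it as a filled boundary torus of the rest of $Z$, with limit $f$. A disc or annulus bounded by $f$ on $T_0$ would extend to $T_1$ along a fibered annulus of $J$.

So (a), (b), (c) still fail, the manifolds $Z^i$ are unchanged, and there are fewer pieces.
\end{proof}

\section{Proof of the theorem} \label{proof:section}

\begin{proof}[Proof of Theorem \ref{finite:teo}]
Suppose that some minimal graphs $\Gamma^i$ with $c(\Gamma^i)\leqslant n$ give pairwise distinct blocks. By Proposition \ref{nodes:prop}, we may suppose that they differ only in their gluing maps and paths. Number the edges $e_1,\ldots,e_s$, and let $\ell_j$ be the number of steps on $e_j$.

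Fix a base point in the hyperbolic plane of flat structures on the torus of each port. Let $\rho_j$ be the hyperbolic distance between the two base points on $e_j$, compared by the gluing map. It takes values in a discrete set. We choose each $\Gamma^i$ in its equivalence class so that
$$(\ell_1,\ldots,\ell_s,\rho_1,\ldots,\rho_s)$$
is lexicographically least. In particular, no step can slide from an edge to an edge with a larger index.

After passing to a subsequence, the gluing maps on each edge are either constant, or pairwise distinct with limits. They are not all constant, because only finitely many tight paths join two given slopes. Let $Z$ be obtained from the manifolds $Y(A)$ by performing the constant gluings. Proposition \ref{gluing:prop} applies to $Z$.

Let $T$ be a boundary torus of $Z$, and write the path on its edge in a frame of $T$. The path starts at a fixed slope. By (L2), its other end converges to $\lambda_T$.

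\smallskip
\emph{Cases (a) and (b).} Suppose that $\lambda_T$ is a slope $f$. We claim that for large $i$, either $f$ is an entry of the path or it belongs to the wall of a step.

Take a frame with $f=\infty$, and suppose that all the entries are finite. Consecutive entries differ by at most 4, and the far end tends to infinity. So some step has both entries at Euclidean distance more than 2 from both ends of the path. If its wall did not contain $\infty$, it would bound an interval of length at most 2. This interval would contain an entry of the step and, by tightness, an end of the path. That is absurd, and the claim is proved.

Set $t(T)=0$ if $f$ is an entry. Otherwise pick a step $(v,v')$ whose wall contains $f$, and set $t(T)=\Delta(f,v)\in\{1,2\}$. We may suppose that $t(T)$ does not depend on $i$. The disc or annulus of Proposition \ref{gluing:prop} extends along the edges up to the chosen entries or steps.

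In case (a), if $t(T)>0$ the graph is reducible by Lemma \ref{slide:lemma}. In case (b), the tori $T$ and $T'$ lie on distinct edges. If $t(T)\neq t(T')$ the graph is reducible by the same lemma. If $t(T)=t(T')>0$, a step slides from either edge to the other, contradicting our choice of $\Gamma^i$.

We are left with $t(T)=0$ in case (a), and $t(T)=t(T')=0$ in case (b). In the latter case, let $T$ lie on the edge with the smaller index. Cut $N(\Gamma^i)$ along the solid tori of the chosen entries. The disc or annulus closes up with meridian discs to a sphere in the boundary of the cut manifold. This sphere meets one or two ports, each in one meridian disc.

Rotate a collar of the sphere through an angle $4\pi$, about an axis through these discs. As for the square of a Gluck twist \cite{Gl}, this diffeomorphism of the boundary is isotopic to the identity, so it extends over the 4-manifold. It preserves the ports, and twists each of those met by the sphere twice along its meridian. Hence we get an equivalent graph by composing the gluing map at $T$ with $\tau_f^{\pm2}$, for either sign. In case (b), the gluing map at $T'$ changes as well. The numbers $\ell_j$ do not change.

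Use the upper half-plane for $T$, with $f=\infty$. The base point of the partner of $T$ is carried to points that lie in finitely many orbits of ${\rm SL}_2(\Z)$ and converge to $\infty$. Their imaginary parts are bounded, so their real parts diverge. For large $i$, a translation by $2$ or $-2$ therefore brings them closer to the base point of $T$. This decreases $\rho_j$ on the edge of $T$, a contradiction.

\smallskip
\emph{Case (c).} The punctured product identifies the slopes on two distinct edges. The two paths start at fixed slopes, and their other ends converge to the same irrational $\lambda$. Let $v_0^i,v_1^i,\ldots$ be the path on the edge with the smaller index.

For each $j$, the entry $v_j^i$ takes only finitely many values. Indeed, consider the least $j$ for which this fails. On a subsequence, $v_{j-1}^i$ is a constant slope, and by (\ref{walls:eqn}) the arcs $I(v_{j-1}^i,v_j^i)$ shrink to it. These arcs contain the end of the path, so $\lambda$ would be rational.

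As $\lambda$ is irrational, the number of steps tends to infinity. A diagonal argument now gives an infinite tight path $v_0,v_1,\ldots$ such that $v_j^i=v_j$ for each fixed $j$ and all large $i$. The arcs $I(v_j,v_{j+1})$ are strictly nested and contain $\lambda$. They shrink to $\lambda$, because a bounded interval contains only finitely many walls longer than a given length.

Fix $j$ such that the closure of $I(v_j,v_{j+1})$ misses the first entry of the second path. For large $i$, the last entry of the second path lies in this arc. By Lemma \ref{cross:lemma}, some entry of the second path is equal or adjacent to a slope in the wall of $(v_j,v_{j+1})$. So this step slides to the second edge through the punctured product. Either $\Gamma^i$ is reducible, or we contradict its choice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:teo}]
The ``if'' part follows from (B2) and Theorem \ref{zero:teo}, whatever the set $\calS_n$ is.

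Let $\calS_n$ consist of $\calS_0$ and of the blocks $B(\Gamma)$ of positive complexity, where $\Gamma$ is minimal and $c(\Gamma)\leqslant n$. This set is finite by Theorem \ref{finite:teo}.

Let $c(M)\leqslant n$. By Proposition \ref{encode:prop} we have $M=M(\Gamma)$ with $c(\Gamma)\leqslant n$, and $M$ is obtained by assembling $B(\Gamma)$ with copies of $M_1$. By induction on the size, $M$ is obtained by assemblings and connected sums from blocks of complexity zero and from blocks $B(\Gamma_j)$, with $\Gamma_j$ minimal and $\sum c(\Gamma_j)\leqslant n$. By Proposition \ref{encode:prop}, the complexities of the $B(\Gamma_j)$ add up to at most $n$. By Theorem \ref{zero:teo}, every block of complexity zero is a graph manifold generated by $\calS_0$, summed with projective planes.

It remains to absorb the connected sums. Every graph manifold involved has a boundary component or a gluing hypersurface, and hence contains a collar $M_{11}$. We perform the connected sums between such collars. The block $M_{11}\#M_{11}$ is obtained by assembling two copies of $M_{111}$ with $M_1\#M_1=M_1\cup N_3$, so it is generated by $\calS_0$. Finally, $\CP^2\#\overline{\CP}^2$ is a union of two copies of $N_1$, so we may suppose that the remaining projective planes all have the same orientation. None of this increases the weight.
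\end{proof}

\end{document}
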